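\documentclass[11pt]{article}

\usepackage[a4paper, left=23mm,right=23mm, top=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{A short proof of the mad conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\mad(G)$ denote the maximum average degree of a finite graph $G$. Grzesik, Kopfov\'a, Kucheriya, Li and Prorok recently proved that if $a,b>0$ and $\mad(G)<a+b$, then the vertices of $G$ can be split into sets $A$ and $B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$. Their argument relies on the max-flow min-cut theorem and on an existence theorem for the Bradley--Terry model. In this note, we give a one-page proof that needs nothing beyond the divergence of the harmonic series: we label the vertices with integers so as to minimize a single potential, and split them by the parity of their labels. The same proof gives a list version of their result on clustered colorings.
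\end{abstract}

\section{Introduction}

All graphs in this note are finite. We write $N(v)$ for the neighborhood of a vertex $v$, $e(H)$ for the number of edges of a graph $H$, and $[k]$ for the set $\{1,\ldots,k\}$. The \emph{maximum average degree} of a graph $G$ is
\[
  \mad(G):=\max_{\varnothing\ne X\subseteq V(G)}\frac{2e(G[X])}{|X|}.
\]
Parts of a partition may be empty, and the graph with no vertices has maximum average degree $-\infty$.

In 2019, Hendrey, Norin and Wood asked whether the following statement is true (see~\cite{GKKLP}). Nadara and Smulewicz~\cite{NS} settled the cases $a=1$ and $a=2$ and conjectured the rest. The full statement was proved by Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite[Theorem~1]{GKKLP}, and our aim is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Let $a,b$ be positive reals and let $G$ be a graph with $\mad(G)<a+b$. Then $V(G)$ has a partition into sets $A$ and $B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$.
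\end{theorem}

As in~\cite[Corollary~2]{GKKLP}, splitting off one part at a time extends this to any number of parts.

\begin{corollary}\label{cor:multipart}
Let $a_1,\ldots,a_k$ be positive reals and let $G$ be a graph with $\mad(G)<a_1+\ldots+a_k$. Then $V(G)$ has a partition into sets $V_1,\ldots,V_k$ with $\mad(G[V_j])<a_j$ for all $j\in[k]$.
\end{corollary}

The proof in~\cite{GKKLP}, which is the only earlier proof we know of, has two stages. The first finds positive vertex weights $c_v$ such that $\sum_{u\in N(v)}\frac{c_u}{c_u+c_v}<\frac{a+b}{2}$ for every vertex $v$. To this end, a fractional orientation of $G$ is obtained from a maximum flow in an auxiliary network, then perturbed, and then converted into weights by the existence theorem of Zermelo~\cite{Zermelo} and Ford~\cite{Ford} for the Bradley--Terry model~\cite{BT}. The second stage minimizes, over all partitions, a potential built from these weights, in the spirit of Lov\'asz's argument~\cite{Lovasz} for the maximum degree.

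Our proof has no first stage and uses none of these theorems. We minimize one explicit potential over integer labelings of the vertices, and the optimal labeling supplies both the partition and the weights. From~\cite{GKKLP} we keep the idea of certifying sparsity by dividing each edge between its ends according to vertex weights, together with the double counting that ends the proof. The new ingredients are the encoding of the partition in the parities of the weights and the harmonic potential that makes this encoding work.

\medskip
The argument also applies to list colorings. A graph is \emph{$k$-choosable with clustering $c$} if, whenever each vertex is given a list of $k$ colors, the vertices can be colored from their lists so that no monochromatic component has more than $c$ vertices.

\begin{theorem}\label{thm:list}
For all positive integers $k$ and $c$, every graph $G$ with $\mad(G)<\frac{2c}{c+1}\,k$ is $k$-choosable with clustering $c$.
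\end{theorem}

When all lists are equal, this is contained in~\cite[Theorem~4]{GKKLP}. For arbitrary lists, Hendrey and Wood~\cite[Theorem~2]{HW} obtained from the same assumption a coloring whose color classes have maximum degree at most $c-1$. They also showed that graphs with $\mad(G)\le m$ are $\left(\lfloor\frac{2m}{3}\rfloor+1\right)$-choosable with clustering bounded in terms of $m$. By Theorem~\ref{thm:list}, lists of size $\lfloor\frac m2\rfloor+1$ suffice.

\section{Proof of the main result}\label{sec:main}

The potential is designed so that lowering the label of a vertex by one affects only the edges to neighbors whose labels have the same parity. The assumption on $\mad(G)$ is used just once, to show that in an optimal labeling every label has room to be lowered.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n\ge1$ vertices and put $\varepsilon=a+b-\mad(G)>0$. Since the harmonic series diverges, we can fix an integer $M\ge 2$ such that
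\begin{equation}\label{eq:M}
  \varepsilon\sum_{i=2}^{M}\frac1i>2(a+b)n.
\end{equation}
For a labeling $x\colon V(G)\to[M]$ and $i\in[M]$, let
\[
  P_i=\{v: x_v<2i\},\qquad
  Q_i=\{v: x_v<2i-1\},\qquad
  E_i=\{uv\in E(G): x_u+x_v<2i\},
\]
and define the \emph{potential} of $x$ by
\[
  \Phi(x)=\sum_{i=1}^{M}\frac{a|P_i|+b|Q_i|-2|E_i|}{i}.
\]
Choose $x$ to minimize $\Phi(x)$ and, subject to this, to minimize $\sum_v x_v$. Let $A$ be the set of vertices with even labels and $B$ the set of vertices with odd labels.

\medskip
We first show that no label equals $1$. As labels are at least $1$, every edge of $E_i$ has both ends in $Q_i$, so $2|E_i|\le\mad(G)|Q_i|$. Since $Q_i\subseteq P_i$, the $i$-th term of $\Phi(x)$ is therefore at least $\varepsilon|Q_i|/i$. A vertex with label $1$ would lie in $Q_i$ for all $i\ge2$, and \eqref{eq:M} would give $\Phi(x)>2(a+b)n$. But the labeling with all labels equal to $M$ has potential at most $2(a+b)n$, since its terms with $i\le M/2$ vanish and each of the others is at most $2(a+b)n/M$. This contradicts the choice of $x$.

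\medskip
Hence we may lower the label of any one vertex $v$ from $x_v$ to $x_v-1$, and by the choice of $x$ this strictly increases the potential. The only changes to the sets $P_i$, $Q_i$ and $E_i$ are the following:
\begin{itemize}
  \item $v$ enters $P_{x_v/2}$ if $x_v$ is even, and enters $Q_{(x_v+1)/2}$ if $x_v$ is odd;
  \item each edge $uv$ with $x_u+x_v$ even enters $E_{(x_u+x_v)/2}$.
\end{itemize}
Note that $x_u+x_v$ is even exactly when $u$ and $v$ lie in the same part. Thus, if $(C,t)$ is either $(A,a)$ or $(B,b)$, then for every $v\in C$ the change of the potential is
\[
  \frac{t}{\lceil x_v/2\rceil}-\sum_{u\in N(v)\cap C}\frac{4}{x_u+x_v}>0.
\]
Multiplying by $x_v/2$, which is at most $\lceil x_v/2\rceil$, we get
\begin{equation}\label{eq:local}
  \sum_{u\in N(v)\cap C}\frac{2x_v}{x_u+x_v}<t.
\end{equation}
Finally, $\frac{2x_u}{x_u+x_v}+\frac{2x_v}{x_u+x_v}=2$ for every edge $uv$, so by \eqref{eq:local} every non-empty set $X\subseteq C$ satisfies
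\[
  2e(G[X])=\sum_{v\in X}\,\sum_{u\in N(v)\cap X}\frac{2x_v}{x_u+x_v}<t|X|.
\]
This means that $\mad(G[A])<a$ and $\mad(G[B])<b$.
\end{proof}

\section{Application in list colorings}\label{sec:coloring}

To deduce Theorem~\ref{thm:list}, we observe that $a$ and $b$ may vary from vertex to vertex. For a function $f\colon V(G)\to[0,\infty)$, write $f(X)=\sum_{v\in X}f(v)$, and call $G$ \emph{$f$-sparse} if $2e(G[X])<f(X)$ for every non-empty $X\subseteq V(G)$.

\begin{lemma}\label{lem:variable}
Let $f_1,\ldots,f_r\colon V(G)\to[0,\infty)$. If $G$ is $(f_1+\ldots+f_r)$-sparse, then $V(G)$ has a partition into sets $V_1,\ldots,V_r$ such that $G[V_j]$ is $f_j$-sparse for all $j\in[r]$.
\end{lemma}

\begin{proof}
By induction, it suffices to consider $r=2$. Put $f=f_1+f_2$, and let $\varepsilon>0$ be the minimum of $(f(X)-2e(G[X]))/|X|$ over non-empty sets $X\subseteq V(G)$. Repeat the proof of Theorem~\ref{thm:main} with $f(V(G))$ in place of $(a+b)n$ and with $f_1(P_i)+f_2(Q_i)$ in place of $a|P_i|+b|Q_i|$. The $i$-th term of $\Phi(x)$ is still at least $\varepsilon|Q_i|/i$, so no label equals $1$. Then \eqref{eq:local} holds with right-hand side $f_1(v)$ for $v\in A$ and $f_2(v)$ for $v\in B$, and summing over $v\in X$ finishes the proof.
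\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $1,\ldots,r$ be the colors occurring in the lists. Set $f_j(v)=\frac{2c}{c+1}$ if $j$ is in the list of $v$, and $f_j(v)=0$ otherwise. Then $G$ is $(f_1+\ldots+f_r)$-sparse. Take the partition from Lemma~\ref{lem:variable} and give color $j$ to the vertices of $V_j$. For $v\in V_j$, the choice $X=\{v\}$ shows that $f_j(v)>0$, so $j$ is in the list of $v$. If a component of $G[V_j]$ had more than $c$ vertices, then, as in~\cite[Lemma~6]{GKKLP}, it would contain a connected set $X$ of exactly $c+1$ vertices. This gives $2e(G[X])\ge2c=f_j(X)$, a contradiction.
\end{proof}

\section{Concluding remarks}

The label $x_v$ plays the role of $1/c_v$ in~\cite{GKKLP}: under this substitution, the edge weight $\frac{c_uc_v}{c_u+c_v}$ used there becomes $\frac{1}{x_u+x_v}$. Moreover, up to a term independent of $x$ and an error bounded independently of $x$ and $M$, our potential equals
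\[
  2\sum_{uv\in E(G)}\ln(x_u+x_v)-(a+b)\sum_{v\in V(G)}\ln x_v,
\]
which resembles the negative logarithm of the likelihood maximized by Zermelo and Ford. This is not needed in the proof, but it suggests why one minimization can do the work of both earlier stages. We also note that Theorem~\ref{thm:list} can be derived from the weights of~\cite{GKKLP} as well, by choosing a list coloring whose monochromatic edges have the least total weight.

The number $M$ in \eqref{eq:M} is exponential in $(a+b)n/\varepsilon$, so our proof does not provide a polynomial-time algorithm for finding the partition. For $a\in\{1,2\}$, such an algorithm was given by Nadara and Smulewicz~\cite{NS}.

\end{document}
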